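\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=23 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\de}{\delta}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Gl}{\operatorname{GL}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{Galois groupoids, Hilbert irreducibility and the nonlinear inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

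\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Hilbert's irreducibility theorem for nonlinear ordinary differential equations. If an algebraic differential system depends rationally on arbitrary functions, these can be replaced by rational functions with rational coefficients without creating a new first integral, and without changing the Galois groupoid up to any prescribed order. This holds over every finitely generated differential field with nonzero derivation, including $\Q(t)$. We also show that every Lie pseudogroup generated by finitely many rational vector fields is a Galois groupoid over $\C(t)$, and that the finitely determined ones are realized over every such base field.
\end{abstract}

\tableofcontents

\section{Introduction}

The Galois groupoid of Malgrange and Umemura (\cite{Mal}, \cite{Ume}) is the nonlinear counterpart of the differential Galois group. It is determined by the rational first integrals of a differential system and of its prolongations. Two basic questions of any Galois theory arise for it. Which groupoids occur? And is the groupoid of an equation with indeterminate coefficients attained when the coefficients are specialized to elements of the base field? For polynomial equations, Hilbert's irreducibility theorem answers the second question and is the main tool for the first. The purpose of this article is to prove such a theorem for nonlinear differential equations.

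Let $(K,\de)$ be a differential field of characteristic zero that is finitely generated over its field of constants $C$, with $K\neq C$. Consider a system
\begin{equation}\label{eq: system}
\de(x)=F(x,U),
\end{equation}
where $x$ ranges over a variety $M$ over $K$ and $F$ is rational in $x$ and in the \emph{inputs} $U=(U_1,\ldots,U_p)$. Formally, a \emph{system with inputs} is a derivation $D\colon E\to E(U)$ extending $\de$, where $E=K(M)$. Substituting a tuple $u\in K^p$ at which the denominators do not vanish gives a derivation $D_u$ of $E$. Its kernel $E^{D_u}$ is the field of first integrals of $\de(x)=F(x,u)$, and it contains the kernel $E^D$ of $D$.

The field $E^D$ is also the field of first integrals of the generic system, in which the $U_i$ are differential indeterminates. Indeed, if an element $I$ involves $U_i^{(j)}$ and no higher derivative of $U_i$, then its derivative involves $U_i^{(j+1)}$.

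\begin{theoremA}[Theorem \ref{theo: HIT}]
Let $D\colon E\to E(U)$ be a system with inputs and let $t\in K\smallsetminus C$. Then the tuples $u\in\Q(t)^p$ with $E^{D_u}=E^D$ form a Kolchin dense subset of $K^p$.
\end{theoremA}

No hypothesis is made on $F$ or on the dimension of $M$. Prolonging the system gives the corresponding statement for groupoids.

\begin{theoremB}[Theorem \ref{theo: groupoid}]
For every $k\geq 0$ there is a Kolchin dense set of $u\in\Q(t)^p$ such that the Galois groupoid of $D_u$ agrees with the generic one up to order $k$. If the generic groupoid is finitely determined, the two groupoids agree to all orders for a Kolchin dense set of $u$.
\end{theoremB}

Finite determinacy (Definition \ref{defi: finitely determined}) holds for transitive groupoids of finite dimension, and for the groupoids of all, of volume-preserving and of symplectic transformations. Some hypothesis is needed in the second sentence, as Example \ref{ex: all orders} shows. For the inverse problem we obtain the following.

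\begin{theoremC}[Theorem \ref{theo: inverse}]
Let $\G$ be the Lie pseudogroup generated by finitely many rational vector fields on a variety over $C$. If $\G$ is finitely determined, or if $C$ has infinite transcendence degree over $\Q$, then $\G$ is the Galois groupoid of a differential system over $K$.
\end{theoremC}

For linear equations, Goldman \cite{Gol} studied how the Galois group shrinks when differential indeterminates are specialized. Specializations that preserve the group were constructed for particular generic equations, for instance in \cite{Sei}, and Hrushovski \cite{Hru} proved a specialization theorem for linear equations with constant parameters. The linear inverse problem was solved over $\C(t)$ in \cite{TT}, and for connected groups over algebraically closed fields of constants in \cite{MS}. For nonlinear equations the closest result is due to Casale and Davy \cite{CD}: the Galois groupoid of a special member of a family is contained in the specialization of the generic groupoid. Criteria for individual equations, based on the variational equations along an algebraic solution, are given in \cite{CW}. We are not aware of an earlier theorem that produces a good specialization of an arbitrary nonlinear system over a countable field.

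The difficulty is that a new first integral of $D_u$ can have arbitrarily large degree. In a finite-dimensional space of inputs the bad ones form a countable union of subvarieties, which could a priori contain every algebraic point. In the linear case this is excluded with the help of the structure theory of algebraic groups, in particular Jordan's theorem.

Our proof does not bound degrees. We construct an \emph{open} set of inputs for which there is not even a new local meromorphic first integral (Theorem \ref{theo: analytic}). These inputs have poles in a small disc, and the holonomy around them is close to the identity. We then follow the derived series of the Lie algebra generated by the system. On its stable term, a compactness argument for positive currents excludes first integrals. On each abelian layer, a first integral has a very fine lattice of periods and so is an abelian function. This leads to a contradiction because meromorphic maps to abelian varieties have no singularities.

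Several ingredients are classical. Holonomy was used as an obstruction to meromorphic first integrals by Ziglin \cite{Zig}. Passing from maps close to the identity to limiting flows is a standard method in holomorphic dynamics (\cite{Ghy}, \cite{LR}). The Lie algebra we use is the accessibility algebra of control theory \cite{SJ}.

The results have two limits. The inputs enter (\ref{eq: system}) without their derivatives. They are also specialized to functions, and we do not settle the analogous problem for constant parameters.

\medskip

Section \ref{sec: analytic} contains the analytic theorem. In Section \ref{sec: specializations} we deduce Theorems A and B, and Section \ref{sec: inverse} treats the inverse problem.

\medskip

\noindent{\bf Notation and conventions:} The letters $K$ and $C$ always have the above meaning. Varieties are geometrically integral. A subset of $K^p$ is \emph{Kolchin dense} if no nonzero differential polynomial over $K$ vanishes on it. Vector fields are identified with derivations. A map between complex vector spaces or tori is \emph{affine} if it is a holomorphic homomorphism followed by a translation.

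\section{Meromorphic first integrals}\label{sec: analytic}

The following data are fixed in this section:
\begin{itemize}
\item a disc $\Delta\subseteq\C$ with coordinate $t$;
\item polydiscs $B\subseteq\C^n$ and $\U\subseteq\C^p$;
\item a holomorphic vector field $F(t,a)$ on $B$, depending holomorphically on $(t,a)\in\Delta\times\U$.
\end{itemize}
Let $\Gamma\subseteq\Delta$ be a finite union of polygonal loops with a common base point, and let $u\in\C(t)^p$ satisfy $u(\Gamma)\subseteq\U$. We call a meromorphic function $I$ on $\Delta\times B$ \emph{$u$-invariant} if
$$\partial_tI+F(t,u(t))\,I=0$$
near $\Gamma\times B$. It is essential that $I$ is meromorphic over all of $\Delta$, including the poles of $u$.

\begin{theo}\label{theo: analytic}
There exist $\Gamma$ as above and a nonempty open subset $\W$ of the space of continuous maps $\Gamma\to\U$ with the following property. If $u\in\C(t)^p$ and $u|_\Gamma\in\W$, then every $u$-invariant meromorphic function $I$ on $\Delta\times B$ satisfies $\partial_tI+F(t,a)I=0$ for all $a\in\U$.
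\end{theo}

By the identity theorem we may shrink $\Delta$, $B$ and $\U$ freely. We translate $\U$ so that it is centred at $0$, and use the flow of $\partial_t+F(t,0)$ to change coordinates. Thus from now on $F(t,0)=0$.

\subsection{Abelian functions}

We first collect the facts on abelian functions that will be needed. Background can be found in \cite{BL}. Put $N=|\Gl_{2n}(\mathbb{F}_3)|$.

\begin{lemma}\label{lemma: abelian}
Let $m\leq n$ and let $\varphi$ be a nonconstant meromorphic function on $\C^m$ that is periodic with respect to a lattice of rank $2m$. Then $\varphi=\Phi\circ\pi$, where $\pi\colon\C^m\to A$ is a surjective homomorphism onto a nonzero abelian variety and $\Phi\in\C(A)$ is fixed by no nontrivial translation. Let $v_1,\ldots,v_m$ be invariant vector fields spanning $\operatorname{Lie}(A)$.
\begin{enumerate}
\item For large $k$, the map $J_k=(v^\alpha\Phi)_{|\alpha|\leq k}$ is birational from $A$ onto its image.
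\item Let $X$ be a connected complex manifold and $\zeta$ a holomorphic submersion from a nonempty open subset of $X$ to $A$. If all functions $(v^\alpha\Phi)\circ\zeta$ extend meromorphically to $X$, then $\zeta$ extends holomorphically to $X$.
\item The group $\operatorname{Aut}(\Phi)$ of affine automorphisms of $A$ fixing $\Phi$ is finite, of order dividing $N$.
\item If $\zeta,\zeta'\colon\C^m\to A$ are surjective affine maps with $\Phi\circ\zeta=\Phi\circ\zeta'$, then $\zeta'=g\circ\zeta$ for some $g\in\operatorname{Aut}(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A meromorphic function on a complex torus factors through a quotient that is an abelian variety. Dividing further by the translations that fix the function gives $A$ and $\Phi$.

If all derivatives of $\Phi$ agree at two regular points $a$ and $a'$, then translation by $a'-a$ fixes $\Phi$, so $a=a'$. By noetherianity, $J_k$ is injective on the regular locus for large $k$. This proves (i). In (ii), it follows that $\zeta$ extends meromorphically, and a meromorphic map from a manifold to a complex torus is holomorphic.

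The polar divisor of $\Phi$ is ample. Otherwise all members of its linear system would be invariant under a nonzero abelian subvariety, and so would $\Phi$. Hence $\operatorname{Aut}(\Phi)$ is finite. It contains no nontrivial translation, so it acts faithfully on $H_1(A,\mathbb{Z})$, and by Minkowski's lemma also on $H_1(A,\mathbb{F}_3)$. This proves (iii).

In (iv), the fibres of both $\zeta$ and $\zeta'$ are the cosets of the period group of $\Phi\circ\zeta$. So the two maps differ by an affine automorphism of $A$, which must fix $\Phi$.
\end{proof}

\subsection{Adapted coordinates}

Let $\g$ be the complex Lie algebra of vector fields on $B$ generated by all $F(t,a)$. Put $\g_0=\g$ and $\g_{j+1}=[\g_j,\g_j]$. Let $d_j$ be the maximal dimension of the space spanned by $\g_j$ at a point, and let $r$ be minimal with $d_r=d_{r+1}$.

\begin{lemma}\label{lemma: coordinates}
After shrinking $B$, it is a polydisc centred at $0$ in coordinates $(c,z_0,\ldots,z_r)$, each entry being a possibly empty tuple, such that with $y_j=(c,z_0,\ldots,z_{j-1})$ the following holds.
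\begin{enumerate}
\item For $j\leq r$, the algebra $\g_j$ spans the tangent spaces of the fibres of $y_j$. The algebra $\g_{r+1}$ also spans those of $y_r$.
\item For $j<r$ and $\xi\in\g_j$, the tuple $\xi(z_j)$ depends only on $y_j$.
\item For $j\leq r$ and $\xi\in\g$, the tuple $\xi(y_j)$ depends only on $y_j$. If $j<r$, then $\xi(z_j)$ is affine in $z_j$, with coefficients depending only on $y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work near a point where $\g_0,\ldots,\g_{r+1}$ all have maximal rank. By Frobenius' theorem they define a flag of foliations. Let $Y_j$ be the local leaf space of $\g_j$. As $\g_j$ is an ideal, every element of $\g$ projects to $Y_j$. Let $c$ be coordinates on $Y_0$.

For $j<r$, the projections of the elements of $\g_j$ to $Y_{j+1}$ commute and span the tangent spaces of the fibres of $Y_{j+1}\to Y_j$. We can therefore complete $y_j$ to coordinates $(y_j,z_j)$ on $Y_{j+1}$ such that the coordinate vector fields $\partial/\partial z_{j,l}$ are projections of elements of $\g_j$. Finally, $z_r$ completes $y_r$ to coordinates on $B$.

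Assertion (i) is now clear. For (ii), the projection of $\xi\in\g_j$ commutes with all $\partial/\partial z_{j,l}$. For $\xi\in\g$, the bracket $[\partial/\partial z_{j,l},\xi]$ is the projection of an element of $\g_j$, so (ii) implies (iii).
\end{proof}

The functions of $c$ alone are killed by $\partial_t$ and by all $F(t,a)$. Our task is to find inputs $u$ for which there are no other $u$-invariant functions.

\subsection{The choice of the inputs}

By a \emph{letter} we mean a vector field $\lambda F(t,a)$ with $\lambda\in\C^\times$. A \emph{monomial of depth $0$} is a letter or an iterated bracket of letters. A \emph{monomial of depth $j+1$} is a bracket of two monomials of depth $j$. The monomials of depth $j$ span $\g_j$.

For each $j\leq r$ choose a finite set $S_j$ of monomials of depth $j$, stable under multiplication by $i$, that spans the tangent space at $0$ of the fibre of $y_j$. Choose $S_r$ so large that the brackets of its elements span this space as well. After shrinking, we may assume that these spanning properties hold on a neighbourhood of $\overline{B}$, and that for $j<r$ a fixed subset of $S_j$ projects to a frame for the $z_j$-directions there. We may also assume that $F$ is holomorphic near the closure of $\Delta\times\U\times B^+$ for a polydisc $B^+\supseteq\overline{B}$. Write $\|\cdot\|$ for the supremum norm on $B^+$.

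Let $\xi_k=\lambda_kF(t_k,a_k)$, $k=1,\ldots,q$, be the letters occurring in $S_0,\ldots,S_r$. Fix $t_0\in\Delta$ different from the $t_k$.

\begin{lemma}\label{lemma: inputs}
There is a constant $c_0$ such that for every large integer $\nu$ there are polygonal loops $\gamma_1,\ldots,\gamma_q$ in $\Delta$ based at $t_0$, with union $\Gamma_\nu$, for which the conditions
$$\int_{\gamma_k}\|F(t,u(t))\|\,|dt|<\frac{c_0}{\nu},\qquad \Big\|\int_{\gamma_k}F(t,u(t))\,dt-\frac{\xi_k}{\nu}\Big\|<\frac{c_0}{\nu^2}\qquad(k=1,\ldots,q)$$
define a nonempty open set $\W_\nu$ of continuous maps $u\colon\Gamma_\nu\to\U$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint segments $\sigma_k=[s_k,s_k+\lambda_k/\nu]$ with $|s_k-t_k|<1/\nu$. Let $\gamma_k$ run once through $\sigma_k$ and avoid the other segments. The function equal to $a_k$ on $\sigma_k$ and to $0$ elsewhere satisfies the inequalities for a suitable $c_0$, because $F(t,0)=0$. It can be made continuous by changing it on arbitrarily short pieces. Openness is clear.
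\end{proof}

Let $u\in\C(t)^p$ restrict to an element of $\W_\nu$. Let $h_k$ be the holonomy of $dx/dt=F(t,u(t))(x)$ along $\gamma_k$. For a monomial $\eta$ in the letters $\xi_k$, let $h_\eta$ be the map obtained by replacing each $\xi_k$ with $h_k^N$ and each bracket with a commutator. For large $\nu$ all these maps are defined near $\overline{B}$. All estimates below are uniform in $u$.

\begin{lemma}\label{lemma: holonomy}
Let $\eta\in S_j$ consist of $\ell$ letters. With the appropriate convention for commutators, the following holds for large $\nu$.
\begin{enumerate}
\item $h_\eta=\id+(N/\nu)^\ell\,\eta+O(\nu^{-\ell-1})$ near $\overline{B}$.
\item $h_\eta$ fixes $y_j$. If $j<r$, it sends $z_j$ to $z_j+\omega_\eta(y_j)$ with $\omega_\eta$ holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Picard iteration gives $h_k=\id+\xi_k/\nu+O(\nu^{-2})$. If $f$ and $g$ are holomorphic and small on a polydisc, of sizes $\alpha$ and $\beta$, then on a smaller polydisc the commutator of $\id+f$ and $\id+g$ is $\id\pm[f,g]+O(\alpha\beta(\alpha+\beta))$. Assertion (i) follows by induction on $\ell$.

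For (ii), replace $F$ with $sF$, where $|s|<2$. Then $h_\eta$ depends holomorphically on $s$. By the Magnus expansion \cite{Mag}, the Taylor series of $h_k$ in $s$ is the exponential of a formal series with coefficients in the closure of $\g$ for locally uniform convergence. By the Campbell--Hausdorff formula, the same holds for $h_\eta$ with the closure of $\g_j$. The vector fields in that closure kill $y_j$ and, for $j<r$, send $z_j$ to functions of $y_j$. So (ii) holds for the Taylor series, and hence for $s=1$.
\end{proof}

By Lemma \ref{lemma: coordinates}, transport along paths near $\Gamma_\nu$ fixes $c$, induces a transport on each $y_j$, and is affine in $z_j$ for $j<r$. A $u$-invariant function $I$ is constant along this transport. Hence its restriction $I_0$ to $t=t_0$ is a well-defined meromorphic function with $I_0\circ h_k=I_0$. Moreover, if $I_0$ depends only on $y_j$, then $I$ depends only on $(t,y_j)$.

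\subsection{The stable layer}

\begin{prop}\label{prop: stable}
For all large $\nu$ and all $u\in\C(t)^p$ restricting to an element of $\W_\nu$, every $u$-invariant function is independent of $z_r$.
\end{prop}

\begin{proof}
Suppose this fails for a sequence $\nu\to\infty$. Let $Z$ be the polydisc with coordinates $z_r$. For each $\nu$ in the sequence, choose a value of $y_r$ within $1/\nu$ of $0$ at which $I_0$ restricts to a nonconstant meromorphic function on $Z$. Let $T_\nu$ be the pullback of the Fubini--Study form by this function. It is a closed positive $(1,1)$-current on $Z$, with positive mass on every nonempty open set.

By Lemma \ref{lemma: holonomy} (ii), the maps $h_\eta$ with $\eta\in S_r$ preserve the chosen fibre, and so they preserve $T_\nu$. By part (i) of that lemma and the convergence of Euler's method, for $s\geq0$ the $\lfloor s(\nu/N)^\ell\rfloor$-th iterate of $h_\eta$ tends to the time $s$ flow of $\eta$ on the fibre $y_r=0$. The convergence is locally uniform wherever this flow stays in $Z$.

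We first show that no mass escapes. Fix polydiscs $0\in Z_0\Subset Z_1\Subset Z$. The set $S_r$ is stable under multiplication by $i$ and spans the tangent spaces of $Z$. So every point of $Z$ has the form $g(0)$, where $g$ is a composition of such flows, defined near $0$. By compactness, $\overline{Z_1}$ is covered by finitely many sets $g(V)$ with $V\Subset Z_0$ a small ball around $0$. Each $g$ is, near $\overline V$, a uniform limit of biholomorphic maps preserving $T_\nu$. Hence the mass of $T_\nu$ on $Z_1$ is at most a constant times its mass on $Z_0$, the constant being independent of $\nu$.

Normalize $T_\nu$ to have mass one on $Z_0$. A subsequence converges on $Z_1$ to a nonzero closed positive $(1,1)$-current $T$. It is invariant under the real flows of $\eta$ and $i\eta$ for all $\eta\in S_r$. Therefore the Lie derivative $L_\eta T$ along the $(1,0)$-vector field $\eta$ vanishes. As $T$ is closed, $d\iota_\eta T=0$. For $\eta,\eta'\in S_r$ we have $\iota_\eta\iota_{\eta'}T=0$ for reasons of type, and so
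$$\iota_{[\eta,\eta']}T=L_\eta\iota_{\eta'}T-\iota_{\eta'}L_\eta T=\iota_\eta\, d\iota_{\eta'}T+d\,\iota_\eta\iota_{\eta'}T=0.$$
The brackets $[\eta,\eta']$ span the holomorphic tangent spaces of $Z$. Thus $T=0$, a contradiction.
\end{proof}

\subsection{The abelian layers}

Fix a large $\nu$ and an input $u\in\C(t)^p$ restricting to an element of $\W_\nu$. Since transport preserves $c$, we also fix a value of $c$ near $0$ and drop it from the notation. Let $Y_j$ and $Z_j$ be the polydiscs with coordinates $y_j$ and $z_j$. So $Y_0$ is a point and $Y_{j+1}=Y_j\times Z_j$.

\begin{prop}\label{prop: abelian}
For $j=0,\ldots,r$, every $u$-invariant meromorphic function on $\Delta\times Y_j$ is constant.
\end{prop}

\begin{proof}
This is clear for $j=0$. Assume it for some $j<r$, and write $Y,Z,y,z$ for $Y_j,Z_j,y_j,z_j$. Put $m=\dim Z$. We suppose that there is a $u$-invariant meromorphic function $I(t,y,z)$ that depends on $z$, and derive a contradiction.

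By Lemma \ref{lemma: holonomy}, the function $I_0(y,\cdot)$ is invariant under the translations $\omega_\eta(y)$, $\eta\in S_j$. As $\nu$ is large, these vectors are small, $m$ of them form a holomorphic frame $\omega_1(y),\ldots,\omega_m(y)$ of $\C^m$ over $Y$, and $2m$ of them form a real basis. The parallelepiped of real combinations of this basis with coefficients in $(-2,2)$ lies in $Z$. Hence, whenever $I_0(y,\cdot)$ is defined, it extends to a meromorphic function on $\C^m$ that is periodic with respect to a lattice of rank $2m$. So Lemma \ref{lemma: abelian} applies for general $y$.

\medskip

\emph{The case $j=0$.} Write $I_0=\Phi\circ\pi$. Transport from $t_0$ to $t$ is a translation $z\mapsto z+b(t)$, where $b$ is holomorphic and multivalued near $\Gamma_\nu$. Near $t_0$ we have $I=\Phi\circ\zeta$ with $\zeta(t,z)=\pi(z-b(t))$. For $v_l=d\pi(\partial/\partial z_l)$, the functions $(v^\alpha\Phi)\circ\zeta=\partial_z^\alpha I$ are meromorphic on all of $\Delta\times Z$. By Lemma \ref{lemma: abelian} (ii), $\zeta$ extends holomorphically to $\Delta\times Z$. As this space is simply connected, $d\pi(b(t))$ extends to a single-valued function on $\Delta$. So $d\pi$ kills every holonomy translation, in particular $\omega_1,\ldots,\omega_m$. Then $d\pi=0$, which is absurd.

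\medskip

\emph{The case $j\geq1$, first step: the abelian function does not vary with $y$.} For integers $k,d$ let $\mathcal{P}_{k,d}$ be the space of polynomials of degree at most $d$ in variables $X_\alpha$, $|\alpha|\leq k$. For a general point $P=(t,y)$ of $\Delta\times Y$, let $W_{k,d}(P)\subseteq\mathcal{P}_{k,d}$ be the subspace of polynomials that vanish identically in $z$ when $X_\alpha$ is replaced with $\partial_z^\alpha I(P,z)$. After clearing denominators and expanding in $z$, this is the solution space of a linear system with coefficients holomorphic in $P$. Thus $W_{k,d}$ is a meromorphic map from $\Delta\times Y$ to a Grassmannian, holomorphic where the linear system has maximal rank.

Linear changes of $z$ define an action of $\Gl_m(\C)$ on this Grassmannian. Let $\mathcal{V}$ be the Zariski closure of the union of the orbits of the general values of $W_{k,d}$. It is irreducible. Since transport is affine in $z$, the orbit of $W_{k,d}(P)$ does not change when $P$ is transported. An invariant rational function on $\mathcal{V}$ therefore pulls back to a $u$-invariant meromorphic function on $\Delta\times Y$, which is constant by the induction hypothesis. So $\mathcal{V}$ has no nonconstant invariant rational function, and by Rosenlicht's theorem \cite{Ros} it has an open orbit.

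The points $P$ at which the rank drops, or at which $W_{k,d}(P)$ is outside the open orbit, lie in a proper analytic subset. Both conditions are preserved by transport. We can therefore choose $P_*=(t_0,y_*)$ satisfying neither condition for any $(k,d)$, and such that $I(P_*,\cdot)$ is nonconstant. Write $I(P_*,\cdot)=\Phi\circ\pi$ and $v_l=d\pi(\partial/\partial z_l)$. Choose $k$ such that $J_{k-1}$ is birational onto its image. Then choose $d$ such that $W_{k,d}(P_*)$ generates the ideal of the Zariski closure $V$ of $J_k(A)$.

For $y$ near $y_*$ there is a matrix $L(y)\in\Gl_m(\C)$, holomorphic in $y$ with $L(y_*)=1$, such that the function $I'(y,z)=I_0(y,L(y)z)$ satisfies the relations in $W_{k,d}(P_*)$. So its $k$-jet in $z$ takes values in $V$. Near $(y_*,z_*)$, for general $z_*$, this jet has the form $J_k\circ\zeta'$ with $\zeta'(y,z)\in A$ holomorphic. Differentiating the components of order less than $k$ with respect to $z_l$ gives
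$$dJ_{k-1}(\partial\zeta'/\partial z_l)=dJ_{k-1}(v_l).$$
As $J_{k-1}$ is generically an immersion, $\partial\zeta'/\partial z_l=v_l$. We conclude that for $y$ near $y_*$,
\begin{equation}\label{eq: zeta}
I_0=\Phi\circ\zeta,\qquad \zeta(y,z)=\Lambda(y)z+\psi(y),
\end{equation}
where $\Lambda(y)\colon\C^m\to\operatorname{Lie}(A)$ is linear and surjective, and $\Lambda$ and $\psi$ are holomorphic.

\medskip

\emph{The case $j\geq1$, second step: commutators act trivially.} The vector $\omega_l(y)$ is a period of $I_0(y,\cdot)$, and no nontrivial translation fixes $\Phi$. So $w_l=\Lambda(y)\omega_l(y)$ lies in the lattice of $A$ and is independent of $y$. The $w_l$ span $\operatorname{Lie}(A)$. The functions $(w^\alpha\Phi)\circ\zeta$ are the derivatives of $I_0$ along the vector fields $\omega_l(y)\cdot\partial_z$, so they are meromorphic on $Y\times Z$. By Lemma \ref{lemma: abelian} (ii), $\zeta$ extends holomorphically to $Y\times Z$. Formula (\ref{eq: zeta}) persists, and $\Lambda(y)$ is surjective for every $y$ because its image contains the $w_l$. Let $\tilde\zeta\colon Y\times Z\to\operatorname{Lie}(A)$ be a lift of $\zeta$.

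We now work on a slightly smaller polydisc. For fixed $y$, both $\zeta$ and $\zeta\circ h_k$ are surjective affine maps in $z$, and their compositions with $\Phi$ agree. By Lemma \ref{lemma: abelian} (iv) they differ by an element of $\operatorname{Aut}(\Phi)$. Since this group is finite, one element serves for all $y$. By Lemma \ref{lemma: abelian} (iii) we get $\zeta\circ h_k^N=\zeta$, so $\tilde\zeta\circ h_k^N-\tilde\zeta$ is constant.

As $j\geq1$, each $h_\eta$ with $\eta\in S_j$ is a commutator of words in the $h_k^N$. Hence $\tilde\zeta\circ h_\eta=\tilde\zeta$, that is, $\Lambda(y)\omega_\eta(y)=0$. So all $w_l$ vanish, although they span $\operatorname{Lie}(A)\neq0$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: analytic}]
Take $\Gamma=\Gamma_\nu$ and $\W=\W_\nu$ with $\nu$ large, and let $I$ be $u$-invariant. By Proposition \ref{prop: stable} it is independent of $z_r$. By Proposition \ref{prop: abelian}, applied to general values of $c$ near $0$, it is a function of $c$ alone. Hence $\partial_t$ and all $F(t,a)$ kill it.
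\end{proof}

\section{Specializations}\label{sec: specializations}

We now return to the algebraic setting of the introduction.

\subsection{First integrals under specialization}

The following standard fact allows us to shrink the field of constants.

\begin{lemma}\label{lemma: constants}
Let $\partial$ be a derivation of a field $E_0$ that is regular over a subfield $C_0$ of constants. Let $C/C_0$ be a field extension, and extend $\partial$ $C$-linearly to the field of fractions $E$ of $E_0\otimes_{C_0}C$. Then $E^\partial$ is generated by $E_0^\partial$ and $C$.
\end{lemma}

\begin{proof}
The denominators of an element $I\in E^\partial$ form a nonzero differential ideal of $E_0\otimes_{C_0}C$. Expand its elements in a $C_0$-basis of $C$, and choose a nonzero one, $Q$, with the fewest terms and with one coefficient equal to $1$. Then $\partial Q=0$. So $Q$ and $QI$ lie in $E_0^\partial\otimes_{C_0}C$.
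\end{proof}

\begin{theo}\label{theo: HIT}
Let $D\colon E\to E(U)$ be a system with inputs over $K$ and let $t\in K\smallsetminus C$. The set of $u\in\Q(t)^p$ such that $D_u$ is defined and $E^{D_u}=E^D$ is Kolchin dense in $K^p$.
\end{theo}

\begin{proof}
Dividing $D$ by $\de(t)$, we may assume $\de(t)=1$. The fields $K$ and $E$ are regular over $C$. Together with $t$ and $D$, they descend to fields $K_0\subseteq E_0$ over a finitely generated subfield $C_0$ of $C$. By Lemma \ref{lemma: constants}, $E_0^{D_u}=E_0^D$ implies $E^{D_u}=E^D$.

By Seidenberg's embedding theorem \cite{Sd}, $K_0$ embeds into the differential field of meromorphic functions on a disc $\Delta$, with $t$ as the coordinate. Shrink $\Delta$ so that it avoids the real axis. Choose a transcendence basis $x_1,\ldots,x_n$ of $E_0/K_0$ and a holomorphic branch of a primitive element of $E_0/K_0(x)$. After shrinking, $E_0$ becomes a field of meromorphic functions on a product $\Delta\times B$, and $D=\partial_t+F(t,U)$. We may assume that the numerators and denominators of $F$ are holomorphic on $\Delta\times B\times\U$ for a polydisc $\U$, and that the denominators do not vanish there.

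Let $\Gamma$ and $\W$ be given by Theorem \ref{theo: analytic}. If $u\in\Q(t)^p$ restricts to an element of $\W$, then $D_u$ is defined and every $I\in E_0^{D_u}$ is $u$-invariant. Thus $DI$ vanishes for all values of $U$ in $\U$, and so $DI=0$.

Such $u$ exist. The Hartogs--Rosenthal theorem \cite[Chapter II]{Gam} states that rational functions are dense among the continuous functions on a compact set of area zero. Extend an element of $\W$ to the disjoint union of $\Gamma$ and its complex conjugate by the rule $u(\bar t)=\overline{u(t)}$. Approximate it by a rational function and symmetrize, to obtain an element of $\mathbb{R}(t)^p$. Then approximate the coefficients by rational numbers.

Finally, fix such a $u$ and let $Q$ be a nonzero differential polynomial over $K$. As $t$ is not constant, there is a $P\in\Q[t]^p$ with $Q(u+P)\neq0$. Then $Q(u+\lambda P)\neq0$ for all but finitely many $\lambda\in\Q$, and $u+\lambda P$ restricts to an element of $\W$ when $\lambda$ is small. This proves density.
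\end{proof}

\subsection{Galois groupoids under specialization}

Let $n=\dim M$. Denote by $R_kM$ the variety of $k$-jets at $0$ of \'etale maps from $\mathbb{A}^n$ to $M$, and put $E_k=K(R_kM)$. The union of the fields $E_k$ carries the $K$-linear derivations $\partial_1,\ldots,\partial_n$ given by differentiation on $\mathbb{A}^n$. A system $D$, with or without inputs, extends uniquely to all $E_k$ so as to commute with the $\partial_l$, where $\partial_lU_i=0$. This prolongation commutes with specialization.

The kernel $\Inv_k(D)$ of $D$ on $E_k$ is the field of \emph{differential invariants of order $k$}. The \emph{Galois groupoid} of $D$ is the groupoid of formal transformations that preserve all these invariants (cf.\ \cite{CD}). We say that two Galois groupoids \emph{agree up to order $k$} if the fields $\Inv_k$ coincide.

The algebraic group $\Gamma_k$ of $k$-jets of automorphisms of $(\mathbb{A}^n,0)$ acts on $R_kM$ and commutes with $D$. Suppose that $\Inv_0(D)=C$. Then $\Gamma_k$ acts on $\Inv_k(D)$ with fixed field $C$. After extending $C$ to an uncountable algebraically closed field, $\Inv_k(D)$ is therefore the function field of a homogeneous space $\Gamma_k/G_k$. Since $\Inv_k(D)$ is the fixed field of $\ker(\Gamma_{k+1}\to\Gamma_k)$ in $\Inv_{k+1}(D)$, compatible base points make the maps $G_{k+1}\to G_k$ surjective. Their limit $G$ is the isotropy group of the groupoid. Let $G^1$ be the prounipotent kernel of $G\to G_1$.

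\begin{defi}\label{defi: finitely determined}
The groupoid is \emph{finitely determined} if $\Inv_0=C$ and $G^1/\overline{[G^1,G^1]}$ has finite dimension.
\end{defi}

This is automatic for transitive groupoids with $\dim G<\infty$. It also holds for the groupoids of all, of volume-preserving and of symplectic transformations, since the positive parts of their graded Lie algebras are finitely generated (see \cite{Fuk}).

\begin{theo}\label{theo: groupoid}
Let $D$ be a system with inputs over $K$ and let $t\in K\smallsetminus C$.
\begin{enumerate}
\item For each $k$, the set of $u\in\Q(t)^p$ with $\Inv_k(D_u)=\Inv_k(D)$ is Kolchin dense.
\item If the Galois groupoid of $D$ is finitely determined, then the set of $u\in\Q(t)^p$ with $\Inv_k(D_u)=\Inv_k(D)$ for all $k$ is Kolchin dense.
\end{enumerate}
\end{theo}

\begin{proof}
Assertion (i) is Theorem \ref{theo: HIT} for $E_k$. For (ii), choose $k\geq1$ such that $\ker(G\to G_k)$ lies in $\overline{[G^1,G^1]}$, and let $u$ be as in (i). Then $\Inv_0(D_u)=C$. The isotropy group $H$ of $D_u$ is a closed subgroup of $G$ that maps onto $G_k$. Hence $H\cap G^1$ maps onto $G^1/\overline{[G^1,G^1]}$. As $G^1$ is prounipotent, $H$ contains $G^1$, and so $H=G$. The fields of invariants therefore agree in every order.
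\end{proof}

The next example, which rests on an observation of Singer \cite{Sin} about parameterized linear equations, shows that (ii) fails without a hypothesis.

\begin{ex}\label{ex: all orders}
Over $K=\C(t)$ consider the system $\de(x)=0$, $\de(y)=U/(t-x)$. Let $u\in K$. The finitely many residues of $u/(t-x)$ with respect to $t$ lie in $\C(x)$, so a nonzero operator $L=\sum_jl_j(x)\partial_x^j$ over $\C(x)$ kills them all. Then $L(u/(t-x))=\partial_tg$ for some $g\in\C(t,x)$. Consequently,
$$\sum_jl_j(x)\Big(\frac{1}{\partial_1x}\,\partial_1\Big)^jy\;-\;g$$
is a differential invariant of $D_u$. Applying $D$ to it gives $U\cdot L(1/(t-x))-\partial_tg$, which is nonzero. So every specialization has a new invariant of some order.
\end{ex}

\section{The inverse problem}\label{sec: inverse}

Let $M$ be a variety over $C$ and let $\xi_1,\ldots,\xi_p$ be rational vector fields on $M$. We use the same letters for their prolongations. Let $\Inv_k(\G)\subseteq C(R_kM)$ be the common kernel of the $\xi_i$. The \emph{Lie pseudogroup $\G$ generated by the $\xi_i$} consists of the formal transformations preserving these fields, and Definition \ref{defi: finitely determined} applies to it. A system $D$ on $M_K$ has Galois groupoid $\G$ if $\Inv_k(D)=\Inv_k(\G)$ for all $k$.

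\begin{theo}\label{theo: inverse}
For every $k$ there are $u_1,\ldots,u_p\in K$ such that the Galois groupoid of
$$\de(x)=u_1\xi_1(x)+\cdots+u_p\xi_p(x)$$
agrees with $\G$ up to order $k$. If $\G$ is finitely determined, or if $C$ has infinite transcendence degree over $\Q$, then the $u_i$ can be chosen such that the Galois groupoid is $\G$.
\end{theo}

\begin{proof}
Extend $\de$ to $K(R_kM)$ by letting it vanish on $C(R_kM)$. Its kernel is then $C(R_kM)$. An invariant of $D=\de+\sum_iU_i\xi_i$ is killed by $\de$ and by each $\xi_i$, so $\Inv_k(D)=\Inv_k(\G)$. Theorem \ref{theo: groupoid} now gives the first assertion and the finitely determined case.

Assume that $C$ has infinite transcendence degree. Here a monodromy argument in the spirit of \cite{TT} suffices. Fix $t\in K\smallsetminus C$ and normalize $\de(t)=1$. Descend all data to a field $K_0$ over a finitely generated subfield $C_0$ of $C$, and let $\varepsilon\in C$ be transcendental over $C_0$. Embed $K_0$ into the meromorphic functions on a disc $\Delta$ with coordinate $t$. We can arrange that $\Delta$ meets the real axis, by expanding at a complex embedding of $K_0$ that sends $t$ to a real number. Choose distinct $a_1,\ldots,a_p\in\Delta\cap\Q$ and put $u_i=\varepsilon/(t-a_i)$.

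By Lemma \ref{lemma: constants} it is enough to consider an invariant $I\in K_0(\varepsilon)(R_kM)$. Regard $\varepsilon$ as a small complex variable, and work on a polydisc $B$ in $R_kM$ on which the $\xi_i$ are holomorphic. Fix a general base point $t_0\in\Delta$ and write $I|_{t=t_0}=P/Q$ with $P,Q\in\mathcal{O}(B)[[\varepsilon]]$. By the Magnus expansion, the holonomy around $a_j$ acts on this ring as $\exp(X_j)$, where $X_j$ is a Lie series in $\varepsilon\xi_1,\ldots,\varepsilon\xi_p$ with linear term $2\pi i\,\varepsilon\xi_j$. For all integers $m$,
$$Q\cdot\exp(mX_j)P=P\cdot\exp(mX_j)Q.$$
The coefficient of each power of $\varepsilon$ is a polynomial in $m$. Comparing the linear terms in $m$ gives $X_j(P/Q)=0$.

Because of their linear terms, the series $X_1,\ldots,X_p$ can be inverted: each $\varepsilon\xi_j$ is an $\varepsilon$-adically convergent Lie series in $X_1,\ldots,X_p$. Hence $\xi_j(P/Q)=0$. As $t_0$ was general, $\xi_jI=0$ for all $j$, and then also $\de I=0$. So $I\in\Inv_k(\G)$. The inputs $u_i$ do not depend on $k$, which completes the proof.
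\end{proof}

\end{document}
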